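\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\scra}[2]{\mathscr{A}_{#1,#2}}
\newcommand{\df}{\mathrel{\mathop:}=}

\title{Lacunary series and the failure of partial regularity in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gratwick's theorem that a continuous, superlinear, strictly convex Lagrangian can have a minimizer with upper and lower Dini derivatives $+\infty$ and $-\infty$ on a dense set. The minimizer is a lacunary sine series, the Lagrangian is given by a formula, and minimality follows from the second derivative test at a single point. The same series gives a problem which has a Lavrentiev gap and in which every non-zero Lipschitz variation of the minimizer has infinite energy.
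\end{abstract}
\maketitle

\section{Introduction}
Consider the problem of minimizing
\[
\int_a^b L(t,u(t),u'(t))\,dt
\]
among absolutely continuous functions $u\colon[a,b]\to\mathbb{R}$ with given boundary values. By Tonelli's existence theory~\cite{Tonelli}, a minimizer exists if $L=L(t,y,p)$ is continuous, and convex and superlinear in $p$. His partial regularity theorem asks for more: if $L$ is smooth and $L_{pp}>0$, then each minimizer is smooth off a closed null set. Versions of partial regularity survive under local Lipschitz or H\"older conditions on $L$, as shown by Clarke and Vinter~\cite{CV}, Sych\"ev~\cite{Sychev}, and Cs\"ornyei et al.~\cite{CKOPW}.

Continuity alone is not enough. Gratwick and Preiss~\cite{GP} found a continuous Lagrangian, with $L_{pp}=2$, having a Lipschitz minimizer whose points of non-differentiability are dense. Gratwick~\cite[Theorem~2]{G} then showed that the difference quotients of a minimizer can even be unbounded above and below at every point of a dense set. His proof, which follows the scheme of~\cite{GP}, is the simplest earlier one known to us. It begins with a function singular at one point, and splices in copies of this function one at a time, adding a new penalty to the Lagrangian for each. Minimality is proved by integrating by parts between the singularities and estimating the errors made near them.

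In section~\ref{sec:cex} we prove Gratwick's theorem with no splicing and no energy estimates near the singularities. The minimizer is a lacunary series, and the proof that it minimizes uses two bounds on the partial sums, both uniform in $t$. The location of the singular points therefore plays no part in that proof. As in~\cite{G}, the minimizer is unique and any countable set can be made singular. In addition, the penalty now depends neither on $t$ nor on that set. The only variational tools needed are the direct method and the classical Euler--Lagrange equation.

Gratwick used the details of his construction to show that two natural ways of approximating the minimum value can fail together. In section~\ref{sec:var}, which is not needed for the main theorem, we check that the new example serves this purpose too.

Several ingredients are borrowed. The form $\phi(t,y-w(t))+p^2$ of the Lagrangian comes from~\cite{GP,G}, as do the idea that the slope of the penalty $\phi$ should dominate $2|w''|$, and the strategy of showing that an arbitrary minimizer equals $w$. For smooth $w$, such a slope condition is also familiar from exact penalization of obstacle problems; see for example Tran et al.~\cite{TSFO}. Series of the kind we use, and the comparison of their difference quotients with the derivatives of their partial sums, are classical; see Zygmund~\cite{Z}. Our contribution is to combine these through a maximum principle argument, in which a minimizer is compared with a partial sum chosen according to its distance from $w$.

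\subsection{Notation and terminology}
Throughout, $[a,b]$ is a non-trivial compact interval, and Sobolev functions are identified with their continuous representatives. We write $\|\cdot\|_\infty$ for the supremum norm, and
\[
\scra{A}{B}\df\{u\in W^{1,1}(a,b): u(a)=A,\ u(b)=B\}.
\]
All our Lagrangians satisfy $L(t,y,p)\geq p^2$. In particular they are superlinear, and the associated functionals are defined on $W^{1,1}(a,b)$ with values in $[0,\infty]$.

\section{Failure of partial regularity}
\label{sec:cex}
\begin{definition}
For a function $v$ defined near $t\in\mathbb{R}$, the upper and lower Dini derivatives at $t$ are
\[
\overline{D}v(t)\df\limsup_{s\to0}\frac{v(t+s)-v(t)}{s}
\quad\text{and}\quad
\underline{D}v(t)\df\liminf_{s\to0}\frac{v(t+s)-v(t)}{s}.
\]
\end{definition}

\begin{theorem}
\label{thm:main}
There is a bounded continuous function $\phi\colon\mathbb{R}\to[0,\infty)$ with the following property. For every $T>0$ and every countable $S\subseteq(-T,T)$, there exists $w\in W^{1,2}(-T,T)$ which is the unique minimizer over $\scra{w(-T)}{w(T)}$ of
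\[
\mathscr{L}(u)=\int_{-T}^{T}\left(\phi(u(t)-w(t))+(u'(t))^2\right)dt,
\]
and which satisfies $\overline{D}w(x)=+\infty$ and $\underline{D}w(x)=-\infty$ for all $x\in S$.
\end{theorem}

The Lagrangian here is continuous, since $\phi$ and $w$ are. Taking $S=\mathbb{Q}\cap(-T,T)$ thus gives~\cite[Theorem~2]{G}. We carry out the proof on a general interval $[a,b]$.

\subsection{Construction of the minimizer}
Let $\theta_1,\theta_2,\ldots$ be real numbers, for now arbitrary, and let $\epsilon_k\df 1/(k4^k)$ for $k\geq1$. For $t\in\mathbb{R}$ and $n\geq0$ define
\begin{equation}
\label{w}
w(t)\df\sum_{k=1}^{\infty}\epsilon_k\sin(4^kt+\theta_k)
\quad\text{and}\quad
w_n(t)\df\sum_{k=1}^{n}\epsilon_k\sin(4^kt+\theta_k).
\end{equation}
Thus $w_0=0$, and
\begin{equation}
\label{wn'}
w_n'(t)=\sum_{k=1}^n\frac{\cos(4^kt+\theta_k)}{k}.
\end{equation}

\begin{lemma}
\label{lem:w}
The function $w$ belongs to $W^{1,2}(a,b)$, and
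\begin{equation}
\label{bounds}
\|w-w_n\|_\infty\leq2\epsilon_{n+1}\quad(n\geq0),
\qquad
\|w_n''\|_\infty\leq\frac{2\cdot4^n}{n}\quad(n\geq1).
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds because $\epsilon_{k+1}\leq\epsilon_k/2$. For the second, we have $\|w_n''\|_\infty\leq\sum_{k=1}^n4^k/k$, and each term of this sum is at most half the next. The summands in~\eqref{wn'} are orthogonal on every interval of length $2\pi$, and $\sum k^{-2}<\infty$, so $w_n'$ converges in $L^2(a,b)$. Since $w_n\to w$ uniformly, $w\in W^{1,2}(a,b)$.
\end{proof}

\subsection{Singularity}
Let $n\geq1$, $t\in\mathbb{R}$, and $4^{-n-1}\leq s\leq4^{-n}$. Taylor's theorem for $w_n$ and~\eqref{bounds} give
\begin{equation}
\label{quot}
\left|\frac{w(t+s)-w(t)}{s}-w_n'(t)\right|
\leq\frac{2\|w-w_n\|_\infty}{s}+\frac{s\|w_n''\|_\infty}{2}
\leq\frac{4}{n+1}+\frac1n\leq3.
\end{equation}
So it is enough to make the sums~\eqref{wn'} oscillate.

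\begin{lemma}
\label{lem:sing}
Let $S\subseteq\mathbb{R}$ be countable. Then the $\theta_k$ can be chosen so that $\overline{D}w(x)=+\infty$ and $\underline{D}w(x)=-\infty$ for all $x\in S$.
\end{lemma}
\begin{proof}
We may assume that $S\neq\emptyset$. Take a sequence $x_1,x_2,\ldots$ in which each point of $S$ occurs at infinitely many even and infinitely many odd indices. We choose the $\theta_k$ in consecutive blocks, starting from $n_0\df0$. At step $j\geq1$, put
\[
\theta_k\df j\pi-4^kx_j\quad\text{for } n_{j-1}<k\leq n_j,
\]
where $n_j>n_{j-1}$ is so large that
\[
(-1)^jw_{n_j}'(x_j)=(-1)^jw_{n_{j-1}}'(x_j)+\sum_{k=n_{j-1}+1}^{n_j}\frac1k\geq j.
\]
This is possible because the harmonic series diverges. For each $x\in S$, the sequence $w_n'(x)$ is then unbounded above and below. Now apply~\eqref{quot} with $s=4^{-n}$.
\end{proof}

\subsection{Construction of the Lagrangian}
Define $\phi(0)\df0$ and
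\begin{equation}
\label{phi}
\phi(y)\df144\left(\frac{\pi}{2}+\arctan\log|y|\right)\quad\text{for }y\neq0.
\end{equation}
This function is even, non-negative, bounded, and continuous, and it is smooth away from $0$. We need one further property, in stating which we put $\epsilon_0\df\infty$.

\begin{lemma}
\label{lem:phi}
Let $n\geq0$, and let $y\in\mathbb{R}$ satisfy $0<y\leq4\epsilon_n$. Then $\phi'(y)>2\|w_n''\|_\infty$.
\end{lemma}
\begin{proof}
For $y>0$ we have
\[
\phi'(y)=\frac{144}{y(1+(\log y)^2)}>0,
\]
which settles the case $n=0$. The denominator has derivative $(1+\log y)^2\geq0$, so $\phi'$ decreases on $(0,\infty)$. For $n\geq1$ it therefore suffices to consider $y=4\epsilon_n=1/(n4^{n-1})$. Then $|\log y|=\log n+(n-1)\log4\leq3(n-1)$, so $1+(\log y)^2<9n^2$. Hence, by~\eqref{bounds},
\[
\phi'(y)>\frac{144\,n4^{n-1}}{9n^2}=\frac{4\cdot4^n}{n}\geq2\|w_n''\|_\infty.\qedhere
\]
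\end{proof}

\subsection{Minimality}
\begin{lemma}
\label{lem:min}
For every choice of the $\theta_k$, the function $w$ is the unique minimizer over $\scra{w(a)}{w(b)}$ of
\[
\mathscr{L}(u)\df\int_a^b\left(\phi(u-w)+(u')^2\right)dt.
\]
\end{lemma}
\begin{proof}
A minimizer exists by the direct method. Indeed, $\mathscr{L}(w)<\infty$, so any minimizing sequence is eventually bounded in $W^{1,2}(a,b)$, and has a subsequence converging weakly in this space and uniformly. Along this subsequence the first term of $\mathscr{L}$ converges and the second is lower semicontinuous, so the limit is a minimizer.

Let $u$ be any minimizer, and suppose that $u\neq w$. Since $\phi$ is even, we may change the signs of both $u$ and $w$, which adds $\pi$ to every $\theta_k$. So we may assume that
\[
h\df\max_{[a,b]}(u-w)>0.
\]
The set $U\df\{t\in[a,b]:u(t)>w(t)\}$ is an open subset of $(a,b)$. If $\eta\in C_c^\infty(U)$, then $u-w$ has a positive lower bound on the support of $\eta$. We may therefore differentiate $\mathscr{L}(u+\gamma\eta)$ under the integral at $\gamma=0$, obtaining $\int_U(\phi'(u-w)\eta+2u'\eta')\,dt=0$. As $\phi'(u-w)$ is continuous on $U$, it follows that $u\in C^2(U)$ and
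\begin{equation}
\label{EL}
2u''=\phi'(u-w)\quad\text{on }U.
\end{equation}

Choose $n\geq0$ such that $4\epsilon_{n+1}<h\leq4\epsilon_n$, and let $t_0$ be a point at which $u-w_n$ attains its maximum over $[a,b]$. Using the first bound in~\eqref{bounds} twice, we find that
\[
(u-w)(t_0)\geq\max_{[a,b]}(u-w_n)-2\epsilon_{n+1}\geq h-4\epsilon_{n+1}>0.
\]
Thus $t_0\in U$, and the second derivative test gives $u''(t_0)\leq w_n''(t_0)$. But we also have $0<(u-w)(t_0)\leq h\leq4\epsilon_n$, so~\eqref{EL} and lemma~\ref{lem:phi} give $u''(t_0)>\|w_n''\|_\infty$. This contradiction shows that $u=w$.
\end{proof}

Theorem~\ref{thm:main} now follows from lemmas~\ref{lem:w}, \ref{lem:sing}, and~\ref{lem:min}, with $[a,b]=[-T,T]$.

\begin{remark}
The coefficients $1/k$ in~\eqref{wn'} meet two competing demands. The comparison with $w_n$ requires $\phi$ to have slope of order $4^n/n$ on an interval of length of order $1/(n4^n)$, and so to increase there by an amount of order $1/n^2$. The convergence of $\sum1/n^2$ allows $\phi$ to be continuous at $0$, while the divergence of $\sum1/n$ allows $w$ to be singular.
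\end{remark}

\section{Approximation and variations}
\label{sec:var}
One may try to approach the minimum value of a problem either through Lipschitz functions, or through Lipschitz perturbations of the minimizer. Gratwick~\cite[Theorems~18 and~20]{G} showed that both attempts can fail for a continuous, superlinear Lagrangian with $L_{pp}\geq2$. We recover this with an explicit Lagrangian. The device of adding a term $(y-w(t))^2\Theta(p)$ and applying Jensen's inequality is his, and the crossing argument in part~(ii) goes back to Mani\`a~\cite{Mania}.

\begin{theorem}
\label{thm:var}
Let $T>0$, let $w$ be given by~\eqref{w} with all $\theta_k=0$, let $\phi$ be given by~\eqref{phi}, and let $\Theta(p)\df\exp\exp(p^2)$. Define
\[
\mathscr{M}(u)\df\int_0^T\left(\phi(u-w)+(u')^2+(u-w)^2\,\Theta(u')\right)dt.
\]
Then $w$ is the unique minimizer of $\mathscr{M}$ over $\scra{0}{w(T)}$, $\mathscr{M}(w)<\infty$, and
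\begin{enumerate}
\item[(i)] $\mathscr{M}(w+v)=\infty$ for every non-zero $v\in W_0^{1,\infty}(0,T)$;
\item[(ii)] $\inf\{\mathscr{M}(u):u\in\scra{0}{w(T)}\cap W^{1,\infty}(0,T)\}>\mathscr{M}(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathscr{L}$ be as in lemma~\ref{lem:min}, on $[0,T]$. Since $\mathscr{M}\geq\mathscr{L}$ and $\mathscr{M}(w)=\mathscr{L}(w)<\infty$, that lemma shows that $w$ is the unique minimizer of $\mathscr{M}$.

Write $\ell(s)\df\log\log(1/s)$, and let $X$ be the dense set $\bigcup_{m\geq0}2\pi4^{-m}\mathbb{Z}$. For fixed $x\in X$ we have $\cos4^kx=1$ for all large $k$, so $w_n'(x)=\log n+O(1)$. By~\eqref{quot},
\begin{equation}
\label{steep}
\frac{w(x+s)-w(x)}{s}=\ell(s)+O(1)\quad\text{as }s\downarrow0.
\end{equation}
The function $\Theta$ is convex, and increasing on $[0,\infty)$. For all small $s>0$ we have $\exp(\ell(s)^2/9)\geq4\exp\ell(s)$, that is, $\Theta(\ell(s)/3)\geq s^{-4}$. Suppose that $s$ is this small, and that on some subinterval of $[0,T]$ of length $s$, a function $u$ satisfies $|u-w|\geq s$ and $u'$ has mean value at least $\ell(s)/3$. Then Jensen's inequality gives
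\begin{equation}
\label{jensen}
\mathscr{M}(u)\geq s^3\,\Theta(\ell(s)/3)\geq1/s.
\end{equation}

For (i), choose $x\in X\cap(0,T)$ with $v(x)\neq0$. By~\eqref{steep}, and since $v$ is Lipschitz, the conditions for~\eqref{jensen} hold for $u=w+v$ on $[x,x+s]$ for all small $s$. Hence $\mathscr{M}(w+v)=\infty$.

If (ii) fails, there are Lipschitz $u_j\in\scra{0}{w(T)}$ with $\mathscr{M}(u_j)\to\mathscr{M}(w)$. These form a minimizing sequence for $\mathscr{L}$, so by lemma~\ref{lem:min} and the first paragraph of its proof we may assume that $u_j\to w$ uniformly. By~\eqref{steep}, $w(t)/t\to\infty$ as $t\downarrow0$. So each $u_j$ lies strictly below $w/2$ immediately to the right of $0$, whereas for each fixed small $t>0$ we have $u_j(t)>w(t)/2$ for all large $j$. Hence for large $j$ there is a first positive point $2s_j$ at which $u_j=w/2$, and $s_j\to0$. For large $j$ we then have $w-u_j\geq w/2\geq s_j$ on $[s_j,2s_j]$, and, by~\eqref{steep} with $x=0$,
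\[
\frac{u_j(2s_j)-u_j(s_j)}{s_j}\geq\frac{w(2s_j)-w(s_j)}{2s_j}=\frac{\ell(s_j)}{2}+O(1)\geq\frac{\ell(s_j)}{3}.
\]
Now~\eqref{jensen} gives $\mathscr{M}(u_j)\geq1/s_j\to\infty$, a contradiction.
\end{proof}

\end{document}
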